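# Opposite Iwahori subgroups and a short proof of Berman's theorem on zeta functions of split algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman proved that the local zeta functions of a split algebraic group satisfying a lifting condition are almost uniform. He also proved a functional equation when the number of irreducible components of the representation equals the rank of the central torus. We give a short proof of the full theorem. We expand the integral over the double cosets $I\backslash G(F)/K$, each of which contributes one monomial. Inverting $q$ turns this expansion into the one for the opposite Iwahori subgroup. The proof needs no sum over the Weyl group, no inclusion–exclusion and no highest weight theory, and it quotes no reciprocity theorem. It also weakens the hypothesis for the functional equation and identifies the unspecified constant in it.

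## 1. Introduction

### The theorem

Let $k$ be a number field and $\mathcal G$ a linear algebraic group over $k$. We regard $\mathcal G$ as a subgroup of $\mathrm{GL}_n$ through a faithful $k$-rational representation on row vectors. For a prime $\mathfrak p$ of $k$, let $F$ be the completion, $\mathfrak o$ its ring of integers, $\pi$ a uniformizer and $q$ the size of the residue field.

For a subgroup $H\le\mathcal G$ put $H^+=H(F)\cap \mathrm M_n(\mathfrak o)$ and $H(\mathfrak o)=H(F)\cap\mathrm{GL}_n(\mathfrak o)$. We give $H(F)$ the right Haar measure for which $H(\mathfrak o)$ has volume $1$. The local zeta function is
$$Z_{\mathfrak p}(s)=\int_{\mathcal G^+}|\det g|^s\,dg .$$

Write the identity component as $\mathcal G^\circ=N\rtimes G$, with $N$ the unipotent radical and $G$ connected reductive. Assume that $G$ has a $k$-split maximal torus $T$. Let $\Phi$ be the root system, $l$ its rank, and $|\Phi^+|$ the number of positive roots. Let $d$ be the dimension of the maximal central torus of $G$, and $r$ the number of irreducible components of the $G$-module $k^n$.

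Fix a $G$-stable decomposition $k^n=U_1\oplus\dots\oplus U_b$ such that $N$ preserves each $V_i=U_i\oplus\dots\oplus U_b$ and acts trivially on $V_i/V_{i+1}$. The $U_i$ need not be irreducible. A change of $k$-basis lies in $\mathrm{GL}_n(\mathfrak o)$ for almost all $\mathfrak p$, so we may use a basis of $T$-eigenvectors adapted to this decomposition. Then $T$ is diagonal, $G$ is block diagonal, and $N$ is block upper unitriangular.

Let $g^{(i)}$ denote the upper left corner of $g$ formed by the first $i$ block rows and columns. The *lifting condition* is:

> **(L)** If $h\in G^+$, $u\in N(F)$ and $(uh)^{(i)}$ is integral, then there is $u'\in N(F)$ such that $u'^{(i)}=u^{(i)}$ and $u'h$ is integral.

This is [dSL, Assumption 2.3] and [Be, Condition 3.5] written in matrices. Those papers put $N_i=\{u\in N:u^{(i)}=1\}$ and require integral points of $\mathcal G^\circ/N_i$ to lift to integral points of $\mathcal G^\circ$. The coset $uhN_i$ is integral in their sense exactly when $h$ and $(uh)^{(i)}$ are integral.

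**Theorem 1.** *Suppose that (L) holds for almost all $\mathfrak p$.*

*(a) There is $Q\in\mathbb Q(X,Y)$ such that $Z_{\mathfrak p}(s)=Q(q,q^{-s})$ for almost all $\mathfrak p$ and $\operatorname{Re}s$ large.*

*(b) If $G$ contains the scalar matrices, then*
$$Q(X^{-1},Y^{-1})=(-1)^{l+d}\,X^{|\Phi^+|+\dim N}\,Y^n\,Q(X,Y).$$

*(c) We have $d\le r$. If $r=d$, then $G$ contains the scalar matrices.*

Berman's theorem [Be, Theorem 1.1] consists of (a) and, for $r=d$, the equation in (b) with $\dim N$ replaced by an unspecified integer $c\ge0$ that vanishes for reductive groups.

His statement defines $d$ using the central torus of $\mathcal G^\circ$, while his proof uses that of $G$. The first torus lies in the second. If the first has dimension $r$, the two therefore coincide, by (c). So Theorem 1 covers both readings.

### Previous proofs

Igusa [Ig] introduced the method of writing such integrals as sums over the Weyl group $W$ and obtaining the functional equation from its longest element. Du Sautoy and Lubotzky [dSL] extended it to certain non-reductive groups whose unipotent radical contributes a character to the integrand. Berman [Be] handled the piecewise characters that arise in general. His is the only proof of the full theorem that I know.

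The shortest later treatment I know is du Sautoy's [dS]. It concerns reductive groups only, and includes the quasi-split ones, which we do not consider. It proves a functional equation under a "central translation condition". It too uses a sum over $W$.

| Step | [Be] | [dS], where $N=1$ | This paper |
|---|---|---|---|
| Expanding the integral | Minimal-length elements of the affine Weyl group; sum over $W$ | Cartan decomposition; Poincaré polynomials; sum over $W$ | One monomial per cocharacter |
| Unipotent volume | An echelon basis for each ordering of the eigenvalues | Not treated | Cramer's rule |
| Inverting $q$ | Stanley reciprocity on each cell; an Euler characteristic identity | Half-open cones, with a perturbation for each descent set | Half-open cones, with one vector $v$ |
| Symmetry | Descent sets and the longest element | The same | $v\mapsto -v$ |
| Use of $r=d$ | Highest weights show that the cone is simple | Replaced by a hypothesis on facets | $G$ contains the scalars |

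### What is new

The main new point is to sum over all integral cocharacters, rather than the dominant ones, and to let one generic vector $v$ do two jobs. It selects the Iwahori subgroup, and it assigns lattice points on common walls to simplicial cones. These choices fit together, so the integral is a finite sum of geometric series. Inverting the variables replaces $v$ by $-v$, cone by cone.

As by-products we obtain $c=\dim N$, the scalar criterion for non-reductive groups, and a necessary and sufficient condition for a functional equation (Section 5).

Three ingredients are borrowed, and are reproved below.

- The reduction to $G$ and the first half of Lemma 3 are from [dSL].
- The volume in Lemma 2 is classical [IM].
- Perturbing a triangulation to avoid inclusion–exclusion is the device of [BS] and [KV], also used in [dS].

We quote only the theorems of Lang and Hensel and standard structure theory of algebraic groups, notably (I1) and (I2) below.

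## 2. Preliminaries

We discard finitely many primes whenever necessary. We first take $s$ real, so that positivity justifies every rearrangement.

**We may assume that $\mathcal G$ is connected.** For almost all $\mathfrak p$, the sequence $\mathcal G^\circ\to\mathcal G\to\Gamma=\mathcal G/\mathcal G^\circ$ extends to smooth group schemes over $\mathfrak o$, with $\Gamma$ finite and $\mathcal G^\circ$ having connected fibres. The fibre over a point of $\Gamma(F)=\Gamma(\mathfrak o)$ is a $\mathcal G^\circ$-torsor. It has a point over the residue field by Lang's theorem, and hence an $\mathfrak o$-point by Hensel's lemma.

Thus the cosets of $\mathcal G^\circ(F)$ in $\mathcal G(F)$ have representatives in $\mathcal G(\mathfrak o)$. For a fixed right Haar measure, passing from $\mathcal G^\circ$ to $\mathcal G$ multiplies both the integral and the normalizing volume by the number of cosets. So $Z_{\mathfrak p}$ is unchanged.

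**Cocharacters.** Identify the cocharacter lattice $\Lambda$ of $T$ with a sublattice of $\mathbb Z^n$, so that $\lambda\in\Lambda$ sends $\pi$ to
$$\pi^\lambda=\operatorname{diag}(\pi^{\lambda_1},\dots,\pi^{\lambda_n}).$$
It has rank $l+d$. We regard roots as linear forms on its real span $\Lambda_{\mathbb R}$. Put
$$C=\Lambda_{\mathbb R}\cap\mathbb R_{\ge0}^n,\qquad |\lambda|=\lambda_1+\dots+\lambda_n .$$
Then $\pi^\lambda$ is integral if and only if $\lambda\in C$, and $|\det\pi^\lambda|=q^{-|\lambda|}$.

**Iwahori subgroups.** Put $K=G(\mathfrak o)$. For almost all $\mathfrak p$, the groups $G$ and $T$ and the root homomorphisms $x_\alpha\colon\mathbb G_a\to G$ have good reduction, and $K$ is hyperspecial [Ti, §3.9].

Choose any system of positive roots. Put $\epsilon_\alpha=0$ for $\alpha>0$ and $\epsilon_\alpha=1$ for $\alpha<0$. Let $I\le K$ be the preimage of the corresponding Borel subgroup over the residue field. We use two standard facts; see [IM, §2], [Ti, §§3.1, 3.3], and for (I1) also [HR, Proposition 8 and Remark 9].

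**(I1)** $G(F)=\bigsqcup_{\lambda\in\Lambda}I\pi^\lambda K$.

**(I2)** Consider the products, in a fixed order,
$$g=\prod_{\alpha<0}x_\alpha(a_\alpha)\cdot\tau\cdot\prod_{\alpha>0}x_\alpha(a_\alpha),\qquad \tau\in T(\mathfrak o),\ a_\alpha\in F.$$
The coordinates $\tau,a_\alpha$ are unique, and Haar measure is proportional to $d\tau\prod da_\alpha$. Such a product lies in $K$ if and only if all $a_\alpha\in\mathfrak o$. The group $I$ consists exactly of the products with all $a_\alpha\in\pi^{\epsilon_\alpha}\mathfrak o$.

(The criterion for lying in $K$ says that Gaussian elimination with unit pivots preserves integrality.)

## 3. Two volumes

**Lemma 2.** *For $\lambda\in\Lambda$,*
$$\operatorname{vol}(I\pi^\lambda K)=\prod_{\alpha\in\Phi,\ \alpha(\lambda)>0}q^{\alpha(\lambda)-\epsilon_\alpha}.$$

*Proof.* Since $G(F)$ is unimodular, the volume is the index $[I:I\cap\pi^\lambda K\pi^{-\lambda}]$. The map $g\mapsto\pi^{-\lambda}g\pi^\lambda$ fixes $\tau$ and multiplies $a_\alpha$ by $\pi^{-\alpha(\lambda)}$. By (I2), the intersection is therefore cut out of $I$ by the conditions $a_\alpha\in\pi^{\alpha(\lambda)}\mathfrak o$. Its index is $\prod_\alpha q^{\max(0,\alpha(\lambda)-\epsilon_\alpha)}$. ∎

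Write $g\in\mathcal G(F)$ as $uh$ with $u\in N(F)$ and $h\in G(F)$. Then $h$ is the block diagonal part of $g$. Hence $\det g=\det h$, the matrix $h$ is integral if $g$ is, and $\mathcal G(\mathfrak o)=N(\mathfrak o)K$. The normalized right Haar measure is $du\,dh$, so
$$Z_{\mathfrak p}(s)=\int_{G^+}\theta(h)\,|\det h|^s\,dh,\qquad \theta(h)=\operatorname{vol}\{u\in N(F):uh\text{ is integral}\}.\tag{1}$$

The function $\theta$ is $K$-bi-invariant. Indeed, for $k_1,k_2\in K$, the matrix $uk_1hk_2$ is integral exactly when $(k_1^{-1}uk_1)h$ is. Conjugation by $k_1$ preserves $N(\mathfrak o)$, and hence Haar measure on $N(F)$.

Write $\mathbf 1=(1,\dots,1)$.

**Lemma 3.** *There is a function $\varphi\colon\mathbb R^n\to\mathbb R$, the minimum of finitely many linear forms with non-negative integer coefficients, such that for almost all $\mathfrak p$*
$$\theta(\pi^\lambda)=q^{\varphi(\lambda)}\qquad\text{for all }\lambda\in C\cap\Lambda .$$
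*It satisfies $\varphi(\lambda+\mathbf 1)=\varphi(\lambda)+\dim N$.*

*Proof.* Put $h=\pi^\lambda$. We first replace $N$ by a linear space.

Let $\mathfrak n\subseteq \mathrm M_n(k)$ be the Lie algebra of $N$. The $i$-th corners of the elements of $N(F)$ form the group $N^{(i)}=\exp(\mathfrak n^{(i)}\otimes F)$. For $i\ge2$ put $L_i=\ker(\mathfrak n^{(i)}\to\mathfrak n^{(i-1)})$. Elements of $L_i$ are supported in the $i$-th block column, above the diagonal block, so they square to zero. The kernel of the surjection $N^{(i)}\to N^{(i-1)}$ is therefore $1+L_i\otimes F$.

Let $A_i=\{u\in N^{(i)}:uh^{(i)}\text{ is integral}\}$. Then $A_1=\{1\}$, and $A_i$ maps onto $A_{i-1}$ by (L). Take $u\in A_i$ and $y\in L_i\otimes F$. The last block row of $u$ is $(0,\dots,0,1)$, so $(1+y)u=u+y$. This lies in $A_i$ exactly when $yh^{(i)}$ is integral. For compatible Haar measures, Fubini's theorem gives
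$$\operatorname{vol}(A_i)=\operatorname{vol}(A_{i-1})\cdot\operatorname{vol}\{y\in L_i\otimes F:yh^{(i)}\text{ is integral}\}.$$
Pad the $L_i$ with zeros and put $L=\bigoplus_iL_i\subseteq\mathrm M_n(k)$. This space has dimension $D=\dim N$. The $L_i$ occupy different block columns, so
$$\theta(\pi^\lambda)=\kappa\cdot\operatorname{vol}\{y\in L\otimes F:y\pi^\lambda\text{ is integral}\},\tag{2}$$
with $\kappa$ independent of $\lambda$. Here we identify $L\otimes F$ with $F^D$ by a fixed $k$-basis of $L$, and give $\mathfrak o^D$ volume $1$.

Each of the $n^2$ matrix entries is a linear form $f$ on $L$. Let $j(f)$ be its column. Let $J$ run over the sets of $D$ entries that form a basis of $L^*$, and define
$$\varphi(\lambda)=\min_J\sum_{f\in J}\lambda_{j(f)} .$$
Clearly $\varphi(\lambda+\mathbf 1)=\varphi(\lambda)+D$. For almost all $\mathfrak p$, each of these finitely many bases has unit determinant.

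The entries of $y\pi^\lambda$ are the forms $\pi^{\lambda_{j(f)}}f(y)$. Choose $J$ attaining the minimum. Among all determinants of $D$ of these forms, the one indexed by $J$ has least valuation, namely $\varphi(\lambda)$. By Cramer's rule, every entry of $y\pi^\lambda$ is then an $\mathfrak o$-linear combination of the entries indexed by $J$.

So the set in (2) is the preimage of $\mathfrak o^D$ under a linear map whose determinant has valuation $\varphi(\lambda)$. Its volume is $q^{\varphi(\lambda)}$. Taking $\lambda=0$ gives $\kappa=\theta(1)=1$. ∎

## 4. Proof of Theorem 1

Let $E$ be the span of $C$ and $m=\dim E$. Interiors, written $C^\circ$ and $\sigma^\circ$, are taken in $E$. Let $2\nu$ be the number of roots that do not vanish identically on $E$.

Dissect $C$ into finitely many $m$-dimensional simplicial cones $\sigma$ with disjoint interiors, generated by vectors of $\Lambda$, such that on each $\sigma$ the function $\varphi$ is linear and no root changes sign. To do this, cut $C$ along the root hyperplanes and the hyperplanes where two of the forms defining $\varphi$ agree. Then dissect each piece by induction on dimension, joining the dissected facets to an interior lattice vector.

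Call $v\in E$ *generic* if it lies in no hyperplane spanned by a facet of some $\sigma$, and every root vanishing at $v$ vanishes on $E$. Generic vectors are dense in $E$, and $-v$ is generic if $v$ is. For generic $v$ and $\lambda\in C\cap\Lambda$ put
$$e_v(\lambda)=\sum_{\alpha\in\Phi,\ \alpha(\lambda)>0}\bigl(\alpha(\lambda)-[\alpha(v)<0]\bigr),\qquad w_v(\lambda)=X^{e_v(\lambda)+\varphi(\lambda)}\,Y^{|\lambda|},$$
where a bracket equals $1$ if the enclosed statement holds and $0$ otherwise.

Choose a positive system containing every root with $\alpha(v)>0$, and let $I$ be its Iwahori subgroup. If $\alpha(\lambda)>0$, then $\alpha(v)\ne0$, so $\epsilon_\alpha=[\alpha(v)<0]$. Lemma 2 thus gives $\operatorname{vol}(I\pi^\lambda K)=q^{e_v(\lambda)}$. The domain and the integrand in (1) are $K$-bi-invariant. By (I1) and Lemma 3,
$$Z_{\mathfrak p}(s)=\sum_{\lambda\in C\cap\Lambda}w_v(\lambda)\,\Big|_{X=q,\ Y=q^{-s}}\qquad\text{for every generic }v.\tag{3}$$

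We use the same vector $v$ to sum this series. Put
$$\sigma_v=\{\lambda\in\Lambda:\lambda+\delta v\in\sigma^\circ\text{ for all small }\delta>0\},$$
define $C_v$ in the same way, and let
$$Q_v(X,Y)=\sum_{\lambda\in C_v}w_v(\lambda)\ \in\ \mathbb Z[X][[Y]].$$

**Lemma 4.** *For generic $v$, the series $Q_v$ is rational, converges at $(q,q^{-s})$ for $\operatorname{Re}s$ large, and satisfies*
$$Q_v(X^{-1},Y^{-1})=(-1)^mX^{\nu}\,Q_{-v}(X,Y).$$

*Proof.* For $\lambda\in E$ and all small $\delta>0$, the point $\lambda+\delta v$ lies on no facet hyperplane. Hence $C_v$ is the disjoint union of the sets $\sigma_v$. It suffices to prove the assertions for the sum over one $\sigma_v$.

Let $\Phi_\sigma$ be the set of the $\nu$ roots that are positive on $\sigma^\circ$. Let $a(v)$ be the number of them that are negative at $v$. Then
$$a(v)+a(-v)=\nu.\tag{4}$$
For $\lambda\in\sigma_v$, the set $\Phi_\sigma$ consists of the roots with $\alpha(\lambda)>0$ together with those with $\alpha(\lambda)=0<\alpha(v)$. For roots of the second kind, $\alpha(\lambda)-[\alpha(v)<0]=0$. So the sum defining $e_v(\lambda)$ may be taken over $\Phi_\sigma$. This gives
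$$w_v(\lambda)=X^{-a(v)}M(\lambda),\qquad\text{where}\quad M(\lambda)=X^{\varphi(\lambda)+\sum_{\alpha\in\Phi_\sigma}\alpha(\lambda)}\,Y^{|\lambda|}.$$
The monomial $M(\lambda)$ does not depend on $v$, and its exponents are linear on $\sigma$.

Let $\beta_1,\dots,\beta_m\in\Lambda$ generate $\sigma$, and write $v=\sum v_j\beta_j$. All $v_j$ are non-zero. A lattice point $\sum y_j\beta_j$ lies in $\sigma_v$ exactly when $y_j\ge0$ for $v_j>0$ and $y_j>0$ for $v_j<0$. Let $P_v$ be the finite set of lattice points with $y_j\in[0,1)$ for $v_j>0$ and $y_j\in(0,1]$ for $v_j<0$.

Each point of $\sigma_v$ is uniquely a point of $P_v$ plus a non-negative integer combination of the $\beta_j$. Therefore
$$\sum_{\lambda\in\sigma_v}w_v(\lambda)=X^{-a(v)}\,\frac{\sum_{\lambda\in P_v}M(\lambda)}{\prod_j\bigl(1-M(\beta_j)\bigr)}.\tag{5}$$
Since every $|\beta_j|>0$, this proves rationality and convergence.

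Put $\beta=\sum_j\beta_j$. Inverting $X$ and $Y$ turns the right side of (5) into
$$(-1)^mX^{a(v)}\,\frac{\sum_{\lambda\in P_v}M(\beta-\lambda)}{\prod_j\bigl(1-M(\beta_j)\bigr)}.$$
The map $\lambda\mapsto\beta-\lambda$ is a bijection $P_v\to P_{-v}$. By (4), this expression is $(-1)^mX^\nu$ times the right side of (5) for $-v$. ∎

**Proof of (a).** Fix a generic $v\in C^\circ$ and put $Q=Q_v$. Since $C$ is closed and $C+C^\circ\subseteq C^\circ$,
$$C_v=C\cap\Lambda,\qquad C_{-v}=C^\circ\cap\Lambda .$$
By (3), $Z_{\mathfrak p}(s)=Q(q,q^{-s})$. By Lemma 4, $Q$ is rational. Its definition does not involve $\mathfrak p$. ∎

Formula (3) also holds for $-v$, that is, for the opposite Iwahori subgroup. Hence
$$Q=\sum_{\lambda\in C\cap\Lambda}w_{-v}(\lambda),\qquad\text{while}\qquad Q_{-v}=\sum_{\lambda\in C^\circ\cap\Lambda}w_{-v}(\lambda).\tag{6}$$
The first equality holds in $\mathbb Z[X][[Y]]$ because it holds at $X=q$ for infinitely many $q$.

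**Proof of (b).** If $G$ contains the scalars, then $\mathbf 1\in\Lambda$ and every root vanishes at $\mathbf 1$. The cone $C$ contains a neighbourhood of $\mathbf 1$ in $\Lambda_{\mathbb R}$. So $E=\Lambda_{\mathbb R}$, $m=l+d$ and $\nu=|\Phi^+|$.

The interior $C^\circ$ consists of the points of $\Lambda_{\mathbb R}$ with all coordinates positive. Therefore $C^\circ\cap\Lambda=\mathbf 1+(C\cap\Lambda)$. By Lemma 3,
$$w_{-v}(\lambda+\mathbf 1)=X^{\dim N}Y^n\,w_{-v}(\lambda).$$
Now (6) gives $Q_{-v}=X^{\dim N}Y^nQ$, and Lemma 4 gives the functional equation. ∎

**Proof of (c).** The maximal central torus $S$ of $G$ is split, and its weight spaces are $G$-stable. So it acts by scalars on each of the $r$ irreducible components. It is thus a closed subgroup of the $r$-dimensional torus of all maps that are scalar on each component. Hence $d\le r$. If $d=r$, then $S$ is that whole torus, which contains the scalar matrices. ∎

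This completes the proof of Theorem 1.

**Examples.** For $\mathrm{GL}_2$, cut $C=\mathbb R_{\ge0}^2$ along the diagonal and take $v=(2,1)$. The two terms (5) give the classical formula
$$Q=\frac{1}{(1-XY)(1-Y^2)}+X^{-1}\frac{XY}{(1-XY)(1-Y^2)}=\frac1{(1-Y)(1-XY)}.$$

For a case with $r>d$, take the unit group of $k[x]/(x^n)$, $n\ge2$, in its regular representation. Here $G$ is the group of scalars, $d=1$ and $r=n$. Condition (L) holds by truncating polynomials. We get $Q=1/(1-X^{n-1}Y^n)$, whose symmetry factor $-X^{n-1}Y^n$ is the one in (b).

## 5. A by-product: exactly when a functional equation holds

This section is not needed for Theorem 1. It adapts Stanley's criterion for cones [St, Corollary 4.6.16]. For reductive groups, the sufficiency is essentially the central translation criterion of [dS].

**Proposition 5.** *Under the hypothesis of Theorem 1, the quotient $Q(X^{-1},Y^{-1})/Q(X,Y)$ is a signed Laurent monomial if and only if there is $z\in\Lambda$ such that*

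1. *$C^\circ\cap\Lambda=z+(C\cap\Lambda)$, and*
2. *$\varphi(z+\lambda)=\varphi(z)+\varphi(\lambda)$ for all $\lambda\in C\cap\Lambda$.*

*The quotient is then $(-1)^mX^{\nu+\varphi(z)}Y^{|z|}$.*

*Proof.* By Lemma 4 and positivity of coefficients, the quotient is a signed monomial exactly when $Q_{-v}$ is a monomial multiple of $Q$. Suppose that it is, and put $X=1$ in (6). For some $j$,
$$\sum_{\lambda\in C^\circ\cap\Lambda}Y^{|\lambda|}=Y^j\sum_{\lambda\in C\cap\Lambda}Y^{|\lambda|}.$$
So there is $z\in C^\circ\cap\Lambda$ with $|z|=j$. Counting points of each degree shows that the inclusion $z+(C\cap\Lambda)\subseteq C^\circ\cap\Lambda$ is an equality. Thus condition 1 is necessary.

Now assume condition 1. It determines $z$ uniquely. The root reflections preserve $C$ and $\Lambda$, so they fix $z$, and every root vanishes at $z$. By (6),
$$Q_{-v}=X^{\varphi(z)}Y^{|z|}\sum_{\lambda\in C\cap\Lambda}X^{\varphi(z+\lambda)-\varphi(z)-\varphi(\lambda)}\,w_{-v}(\lambda).$$
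The sum has constant term $1$ in $Y$, as does $Q$. So $Q_{-v}$ is a monomial multiple of $Q$ exactly when this sum equals $Q$.

Each exponent $\varphi(z+\lambda)-\varphi(z)-\varphi(\lambda)$ is non-negative, because $\varphi$ is a minimum of linear forms. Comparing with the first formula in (6) at $X=2$, the sum equals $Q$ exactly when all these exponents vanish. This is condition 2. Lemma 4 then gives the stated quotient. ∎
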